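\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\jet}{\mathbf{j}}
\renewcommand{\sp}[2]{\langle {#1}, {#2} \rangle}
\newcommand{\norm}[1]{\Vert{#1}\Vert}
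\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Characterisation of Robust Exponential and Polynomial Stability for Port-Hamiltonian Systems of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear port-Hamiltonian systems of any order $N$ on an interval, with a density of bounded variation and dissipative static or dynamic boundary feedback, are classified by an index $\nu\in\{0,1,2,\ldots,\infty\}$. An asymptotically stable system is exponentially stable if $\nu=0$, and its classical solutions are $O(t^{-N/(2\nu)})$ if $0<\nu<\infty$. These estimates persist under small perturbations of the density. For pure boundary damping the condition on $\nu$ is also necessary for such robust decay, and it gives the exact decay exponent for generic densities. For static feedback it follows that robust asymptotic stability and robust exponential stability are equivalent. Certain exceptional jumps of the density are excluded, and the converse does not cover scalar equations of even order. For the Euler-Bernoulli beam with real, separated feedback the exact exponent is found for all coefficients of bounded variation.
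\end{abstract}

\section{Introduction}

Strings, beams, linear dispersive waves and finite networks of them can be modelled as \emph{port-Hamiltonian systems}
\begin{equation}\label{eq:pde}
\frac{\partial x}{\partial t}(t,\z)=\sum_{l=0}^N P_l\frac{\partial^l(\H x)}{\partial\z^l}(t,\z),\qquad t\ge0,\ \z\in(0,1).
\end{equation}
If the boundary ports are closed by a dissipative feedback, static or dynamic, one obtains a contraction semigroup (\cite{LZM}, \cite{AJ}). The basic question of stabilization is which feedback laws make this semigroup exponentially stable, and how fast the energy decays under the others.

For $N=1$ there are good answers. The sufficient condition of \cite{VZLM} was extended to densities of bounded variation in \cite{Schmid}. For static feedback, exponential stability was characterised through the fundamental matrix of the resolvent equation in \cite{TW} and, for all measurable densities, in \cite{KW}. Slower rates were characterised in \cite{ASVW}. For constant diagonal systems, Silkowski's theorem describes the exponential stability that survives small changes of the speeds (\cite[Chapter 9, Theorem 6.1]{HVL}).

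For $N\ge2$ the fundamental matrix may grow exponentially in a power of the frequency, and the general criteria known to us are only sufficient. Augner and Jacob \cite{AJ} treat systems of even order with Lipschitz density whose dissipation dominates certain lists of boundary values. Augner \cite{AugnerThesis} treats every order if all boundary values are dominated. Conditions of this type also underlie recent work on nonlinear feedback \cite{EJP}. They are not necessary: as observed in \cite{AJ}, they miss the beam with moment feedback. Sharp results have been obtained for individual models (\cite{CKMWW}, \cite{Zhou}).

We give a necessary and sufficient condition for every order. The feedback determines a decreasing chain of subspaces $Z_j\subset\C^{2Nd}$, consisting of boundary values which are more and more weakly damped at high frequency. The density determines the cone $\Omega\subset\C^{2Nd}$ of boundary values of high frequency waves. Let $\nu$ be the first $j\ge0$ with $Z_j\cap\Omega=\{0\}$. Theorem \ref{thm:main} states that $2\nu/N$ is precisely the smallest exponent of resolvent growth which is valid uniformly for all nearby densities. The boundary conditions may couple the two ends, and the controller need not be stable or strictly passive. For static feedback there is a dichotomy (Corollary \ref{cor:static}). Either all nearby systems are uniformly exponentially stable, or an arbitrarily small change of the density produces an undamped oscillation.

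Section \ref{sec:setting} introduces the index and states these results with their hypotheses. Section \ref{sec:suff} proves sufficiency. As in \cite{AJ} we work in the frequency domain, but in place of multipliers we split solutions into propagating waves and boundary layers. Section \ref{sec:nec} proves necessity. There the density is regarded as a control in the resolvent equation, and a wave is steered to prescribed boundary values within one wavelength of each end. The linearised control problem can be degenerate, which we overcome by an instance of Coron's return method \cite{Coron}. Coefficients varying on the scale of the wavelength were used in \cite{CZ} to trap waves in rough strings; our perturbations have small total variation. Section \ref{sec:index} reduces the computation of $\nu$ to a finite-dimensional problem when the density is absolutely continuous and the speeds are simple. Section \ref{sec:beam} classifies all real, separated feedback laws for the Euler-Bernoulli beam.

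\section{Port-Hamiltonian Systems with Boundary Feedback}\label{sec:setting}

Let $P_0,\ldots,P_N\in\C^{d\times d}$ satisfy $P_l^*=(-1)^{l-1}P_l$ for $l\ge1$ and $P_0+P_0^*\le0$, and let $P_N$ be invertible. Put
\[
n=Nd,\qquad K=i^{N-1}P_N=K^*,\qquad Lu=\sum_{l=0}^NP_lu^{(l)}.
\]
By $\DD$ we denote the set of Hermitian, uniformly positive functions $\H:[0,1]\to\C^{d\times d}$ of bounded variation, normalised to be right-continuous, and continuous at $1$. It carries the $BV$-norm $\norm{\cdot}_\infty+\operatorname{Var}$ and is an open subset of a real Banach space. We always write $G=\H^{-1}$ and $u=\H x$. Inversion is a homeomorphism of $\DD$.

Inner products are linear in the second argument, and $J[a]=a^*Ja$ for a Hermitian matrix $J$. The symbols $\lesssim$ and $\simeq$ denote one-sided and two-sided estimates with constants independent of the frequency and of the functions involved.

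\subsection{The Closed-loop Operator}

Let $\jet u=(u,u',\ldots,u^{(N-1)})$ and $\Phi u=(\jet u(0),\jet u(1))\in\C^{2n}$. Let $Q$ be the invertible Hermitian matrix whose blocks, for $0\le l,l'<N$, are $(-1)^lP_{l+l'+1}$ if $l+l'<N$ and zero otherwise. Then
\begin{equation}\label{eq:green}
\big((\jet v)^*Q\,\jet u\big)'=v^*Lu+(Lv)^*u-v^*(P_0+P_0^*)u .
\end{equation}
On $\C^n\times\C^n$ we use the form $q((a,b),(a',b'))=a^*Qa'-b^*Qb'$, and $q(y)=q(y,y)$.

A feedback is given by a matrix $W\in\C^{n\times2n}$ of rank $n$ and matrices $A_c,B_c,C_c$ describing a controller with state $\xi\in\C^m$. It is \emph{static} if $m=0$. We assume that it is dissipative:
\begin{equation}\label{eq:diss}
\delta(y,\xi):=q(y)-2\Re\xi^*(A_c\xi+B_cy)\ge0\qquad\text{whenever }Wy+C_c\xi=0 .
\end{equation}
On $L_2(0,1;\C^d)\times\C^m$ with the norm $\norm{(x,\xi)}^2=\int_0^1x^*\H x\,d\z+|\xi|^2$ we consider
\begin{align*}
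\A_\H(x,\xi)&=(Lu,\ A_c\xi+B_c\Phi u),\\
D(\A_\H)&=\{(x,\xi):u=\H x\in H^N(0,1;\C^d),\ W\Phi u+C_c\xi=0\}.
\end{align*}
This is the class of hybrid systems of \cite[Section 3]{AJ}. (Complete $W$ to an invertible matrix by $\tilde W$, and use the boundary condition to express $B_c\Phi u$ through $\tilde W\Phi u$ and $\xi$.) By \eqref{eq:green},
\begin{equation}\label{eq:balance}
-2\Re\sp{z}{\A_\H z}\ge\delta(\Phi u,\xi),\qquad z=(x,\xi)\in D(\A_\H),
\end{equation}
with equality if $P_0^*=-P_0$. Being dissipative, $\A_\H$ generates a contraction semigroup and has compact resolvent (\cite[Theorems 2.3 and 3.1]{AJ}).

We write $R(\lambda,B)=(\lambda-B)^{-1}$ and set $\norm{R(\lambda,B)}=\infty$ on the spectrum. The following facts are taken from \cite{AB}, \cite{LV}, \cite{Pruss}, \cite{BD} and \cite{BT}.

\begin{theorem}\label{thm:abstract}
Let $B$ generate a contraction semigroup $(S(t))_{t\ge0}$ on a Hilbert space. If $B$ has compact resolvent, the semigroup is asymptotically (strongly) stable if and only if $B$ has no eigenvalue on $i\R$. In general, the bound
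\[
\norm{R(i\beta,B)}\le C(1+|\beta|)^\alpha,\qquad\beta\in\R,
\]
is equivalent to exponential stability if $\alpha=0$, and to $\norm{S(t)R(1,B)}=O(t^{-1/\alpha})$ if $\alpha>0$.
\end{theorem}

By passing to an orthogonal sum, a resolvent bound which is uniform over a family of generators corresponds to a decay estimate with uniform constants.

\subsection{Weakly Damped Boundary Values}

High frequencies are written as
\[
\beta=\sigma h^{-N},\qquad\sigma\in\{1,-1\},\quad h>0\text{ small}.
\]
The matrix $D_h=\diag(I,hI,\ldots,h^{N-1}I)$ acts on $\C^n$, and on both factors of $\C^n\times\C^n$. For large $|\lambda|$ the space
\[
V(\lambda)=\ker\big(W+C_c(\lambda-A_c)^{-1}B_c\big)
\]
has dimension $n$. If $y\in V(i\beta)$ and $\xi=(i\beta-A_c)^{-1}B_cy$, then $Wy+C_c\xi=0$ and $\delta(y,\xi)=q(y)$. Thus $q\ge0$ on $V(i\beta)$. We put $V_h^\sigma=D_hV(i\sigma h^{-N})$.

\begin{definition}
For $j\in\Z$ let $Z_j^\sigma$ be the set of all limits $\lim D_{h_k}y_k$, where
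\[
h_k\downarrow0,\qquad y_k\in V(i\sigma h_k^{-N}),\qquad q(y_k)=o(h_k^{2j}).
\]
\end{definition}

We use the convention $h^\infty=0$.

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item There are $\mu_1,\ldots,\mu_n\in\Z\cup\{\infty\}$ and a matrix function $F$, analytic at $0$, with $F(0)$ injective, $\ran F(h)=V_h^\sigma$ for small $h\ne0$, and
\begin{equation}\label{eq:orders}
q(D_h^{-1}F(h)w)\simeq\sum_{l=1}^nh^{2\mu_l}|w_l|^2,\qquad w\in\C^n,\ h\downarrow0.
\end{equation}
Hence $Z_j^\sigma=\{F(0)w:w_l=0\text{ whenever }\mu_l\le j\}$.
\item The space $Z_j=Z_j^\sigma$ is independent of $\sigma$ and invariant under every $D_s$, $s\neq0$.
\item For static feedback let $V^\circ=\{y\in\ker W:q(y)=0\}$. Then $Z_j=\lim_{h\to0}D_hV^\circ$ for all $j\ge0$. This space is spanned by the vectors obtained from the elements of $V^\circ$ by keeping only the derivatives of the lowest order that occurs.
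\end{enumerate}
\end{lemma}

\begin{proof}
1.) The spaces $V(i/z)$ have a basis depending analytically on $z$ near $0$. For real $z$ the matrix of $q$ in this basis is analytic and nonnegative. By Rellich's theorem (\cite[Section II.6]{Kato}) it has an analytic unitary diagonalisation. Its eigenvalues, being nonnegative, are squares of analytic functions. So there is an analytic $n\times2n$ matrix $E(z)$ with $q(y)=|E(z)y|^2$ for $y\in V(i/z)$ and small real $z$.

Put $z=\sigma h^N$ and multiply the basis by $D_h$. The Smith normal form of the resulting matrix at $h=0$ yields an analytic basis $F(h)$ of $V_h^\sigma$ with $F(0)$ injective. A second Smith form gives
\[
E(\sigma h^N)D_h^{-1}F(h)=U(h)\diag(h^{\mu_l})\tilde U(h)
\]
with $U,\tilde U$ analytic and invertible. Replacing $F$ by $F\tilde U^{-1}$ proves \eqref{eq:orders}, and the formula for $Z_j^\sigma$ follows.

2.) By the last factorisation, $Z_j^\sigma$ is the set of values $Y(0)$ of analytic germs with $Y(h)\in V_h^\sigma$ and $E(\sigma h^N)D_h^{-1}Y(h)=O(h^{j+1})$ for small complex $h\neq0$. If $Y$ is such a germ and $\omega^N=\pm1$, then $D_\omega^{-1}Y(\omega h)$ is such a germ for the sign $\pm\sigma$. The choice $\omega=e^{2\pi i/N}$ shows that $Z_j^\sigma$ is invariant under $D_\omega$. It therefore splits according to the order of the derivatives, and is invariant under all $D_s$. Now $\omega=e^{\pi i/N}$ gives $Z_j^\sigma\subset Z_j^{-\sigma}$.

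3.) On $\ker W$ we have $q(y)\simeq\dist(y,V^\circ)^2$, and $\norm{D_h}\le1$. So for $j\ge0$ the vectors $y_k$ in the definition may be taken from $V^\circ$. To compute the limit, use a basis of $V^\circ$ in echelon form with respect to the order of the derivatives.
\end{proof}

The spaces $Z_j$ decrease from $Z:=\ran F(0)$ to a space $Z_\infty$, which is reached for finite $j$. The number $\mu=\min_l\mu_l$ will be called the \emph{order of the damping}. It is determined by
\begin{equation}\label{eq:mu}
\sup\{q(y):y\in V(i\beta),\ |D_hy|=1\}\simeq h^{2\mu}.
\end{equation}

\subsection{High Frequency Waves}

For $Y=D_h\jet u$ the equation $i\beta Gu-Lu=f$ becomes
\begin{equation}\label{eq:ode}
Y'=\big(h^{-1}M(G)+S_h\big)Y+g,
\end{equation}
with $g=-h^{N-1}(0,\ldots,0,P_N^{-1}f)$. Here
\begin{align*}
M(G)(Y_0,\ldots,Y_{N-1})&=(Y_1,\ldots,Y_{N-1},\,i\sigma P_N^{-1}GY_0),\\
S_h(Y_0,\ldots,Y_{N-1})&=\Big(0,\ldots,0,\,-P_N^{-1}\sum_{l<N}h^{N-1-l}P_lY_l\Big).
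\end{align*}
The dependence on $\sigma$ is suppressed from now on.

For a constant matrix $G>0$ put
\[
B=\sigma G^{1/2}K^{-1}G^{1/2},\qquad\Lambda=|B|^{1/N},\qquad T(G)=\diag(\Lambda^{-l}G^{1/2})_{0\le l<N}.
\]
The matrix $TMT^{-1}$ has the blocks $\Lambda$ on the superdiagonal and $i^N\Lambda\sgn B$ in the lower left corner. It is therefore \emph{normal}. Its eigenvalues are the numbers $i\kappa$ for which $\kappa^N$ is an eigenvalue of $B$, so they are nonzero and lie on $2N$ fixed rays. Consequently the spectral projections $\Pi^s,\Pi^c,\Pi^u$ of $M(G)$, belonging to the eigenvalues with negative, zero and positive real part, are real analytic in $G$. So is $T$.

We denote the ranges by $E^s,E^c,E^u$, and put $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$. The space $E^c$ carries the propagating waves, while $E^s$ and $E^u$ carry boundary layers. For a density we abbreviate $\Pi^s(\z)=\Pi^s(G(\z))$, $\Pi^s(\z-)=\Pi^s(G(\z-))$, and so on.

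The matrix $J_h=h^{N-1}D_h^{-1}QD_h^{-1}$ is a polynomial in $h$. Its value $J_0$ is the matrix $Q$ of the principal part of $L$, and is invertible. For $D_hy=(a,b)$ and $D_hy'=(a',b')$ we have
\begin{equation}\label{eq:scaledq}
h^{N-1}q(y,y')=a^*J_ha'-b^*J_hb'.
\end{equation}
If $P_0^*=-P_0$ and $g=0$, the \emph{flux} $J_h[Y(\z)]$ is constant by \eqref{eq:green}. For the same reason $J_0M+M^*J_0=0$. Thus $E^c$ is $J_0$-orthogonal to $E^s\oplus E^u$, and $J_0$ is nondegenerate on $E^c$.

\begin{definition}
A density $\H\in\DD$ is \emph{transmissive} if, for both signs $\sigma$ and all $\z\in(0,1)$,
\begin{equation}\label{eq:trans}
E^u(\z-)\cap E^{cs}(\z)=\{0\}=E^{cu}(\z-)\cap E^s(\z).
\end{equation}
\end{definition}

This excludes jumps at which a wave is totally reflected.

\begin{lemma}\label{lem:trans}
The transmissive densities are open and dense in $\DD$. They include the continuous ones, and all densities if $N=1$ or $d=1$. For a transmissive density there is a constant $C$ such that, for all $\z\in(0,1)$,
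\begin{equation}\label{eq:trans2}
|w|\le C\min\big(|\Pi^c(\z-)w|,|\Pi^c(\z)w|\big),\qquad w\in E^{cu}(\z-)\cap E^{cs}(\z).
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{eq:trans} fails on the zero set of a real analytic function of the pair $(G(\z-),G(\z))$, namely a product of Gram determinants. This function has no zero on the diagonal. The closure of the set of pairs of a given density is compact and adds only diagonal points. This gives openness and \eqref{eq:trans2}. It also shows that any density has only finitely many bad jumps. By analyticity they are removed by adding a small piecewise affine function.

For $N=1$ we have $E^s=E^u=\{0\}$. For $d=1$ the two spaces in each intersection are together spanned by $N$ Vandermonde vectors with distinct nodes.
\end{proof}

\begin{definition}
A \emph{wave sequence} for $\H$ consists of a sign $\sigma$, densities $\H_k\to\H$ in $\DD$, numbers $h_k\downarrow0$, and uniformly bounded, absolutely continuous solutions $Y_k$ of \eqref{eq:ode} for $G_k$, $h_k$ and some $g_k\to0$ in $L_1(0,1;\C^n)$, such that $(Y_k(0),Y_k(1))$ converges. The limit is the \emph{trace} of the sequence, and $\Omega(\H)$ is the cone of all traces. The \emph{index} of the system is
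\[
\nu(\H)=\min\{j\in\N_0:Z_j\cap\Omega(\H)=\{0\}\},\qquad\min\emptyset=\infty .
\]
\end{definition}

An explicit formula for $\Omega(\H)$ is given in Proposition \ref{prop:omega}.

\subsection{Characterisation of Stability}

For the converse statements we need the following hypothesis.

\begin{assumption}\label{ass}
There is no interior damping, i.e.\ $P_0^*=-P_0$. Moreover $N$ is odd or $d\ge2$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let $\H\in\DD$ be transmissive and $\alpha\ge0$. Consider the following statements.
\begin{enumerate}
\item $\A_\H$ has no eigenvalue on $i\R$, and $2\nu(\H)\le N\alpha$.
\item There are a neighbourhood $\mathcal U$ of $\H$ in $\DD$ and a constant $C$ such that
\begin{equation}\label{eq:res}
\norm{R(i\beta,\A_{\tilde\H})}\le C(1+|\beta|)^\alpha,\qquad\beta\in\R,
\end{equation}
for all $\tilde\H\in\mathcal U$.
\item Estimate \eqref{eq:res} holds for $\tilde\H=\H$ and some $C$.
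\end{enumerate}
Then $1\Rightarrow2\Rightarrow3$. Under Assumption \ref{ass}, statements 1 and 2 are equivalent, and there is a residual subset of $\DD$ on which all three are equivalent for every $\alpha$. The same holds with $\DD\cap W^1_1$ in place of $\DD$.
\end{theorem}

Thus, under Assumption \ref{ass}, a system is robustly exponentially stable if and only if it is asymptotically stable and $\nu=0$. If it is asymptotically stable and $0<\nu<\infty$, then $t^{-N/(2\nu)}$ is its optimal robust polynomial rate. If $\nu=\infty$, there is no such rate.

\begin{corollary}\label{cor:static}
Let Assumption \ref{ass} hold, let the feedback be static and let $\H$ be transmissive. The following are equivalent.
\begin{enumerate}
\item The system is asymptotically stable for all densities near $\H$.
\item The system is exponentially stable, with uniform constants, for all densities near $\H$.
\item $\A_\H$ has no eigenvalue on $i\R$, and $\Omega(\H)\cap\lim_{h\to0}D_hV^\circ=\{0\}$.
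\end{enumerate}
\end{corollary}

\begin{remark}
The implication $3\Rightarrow1$ of Theorem \ref{thm:main} fails for some densities, by an effect familiar from delay equations. Take $N=1$, $d=2$, $P_1=I$, $P_0=0$ and $u(1)=\frac12\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)u(0)$. For $\H=I$ all solutions vanish for $t\ge2$. For $G=\diag(1,1+\frac1{2k})$ the number $2\pi ki$ is an eigenvalue.
\end{remark}

Both results are proved in Subsection \ref{sec:proof}.

\section{Sufficient Conditions for Stability}\label{sec:suff}

Throughout this section $\H$ is transmissive. Our aim is the following bound.

\begin{proposition}\label{prop:upper}
If $\nu=\nu(\H)<\infty$, there are $C,\beta_0$ and a neighbourhood $\mathcal U$ of $\H$ such that $\norm{R(i\beta,\A_{\tilde\H})}\le C|\beta|^{2\nu/N}$ for $|\beta|\ge\beta_0$ and $\tilde\H\in\mathcal U$.
\end{proposition}

\subsection{Propagation and Boundary Layers}

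\begin{lemma}\label{lem:waves}
\begin{enumerate}
\item For every wave sequence, $\Pi^u(\z)Y_k(\z)\to0$ if $\z<1$, and $\Pi^s(\z-)Y_k(\z)\to0$ if $\z>0$. In particular its trace lies in $E^{cs}(0)\times E^{cu}(1)$.
\item Uniformly for small $h$ and densities near $\H$, the solutions of \eqref{eq:ode} with $g\in L_1(0,1;\C^n)$ satisfy
\begin{equation}\label{eq:apriori}
\norm{Y}_\infty\lesssim|\Pi^s(0)Y(0)|+|\Pi^u(1)Y(1)|+\inf_\z|\Pi^c(\z)Y(\z)|+\norm{g}_{L_1}.
\end{equation}
\item If a wave sequence satisfies $\inf_\z|\Pi^c(\z)Y_k(\z)|\to0$, its trace lies in $E^s(0)\times E^u(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a solution of \eqref{eq:ode} introduce the functions $X^\bullet=T(G)\Pi^\bullet(G)Y$, $\bullet\in\{s,c,u\}$, and the measure
\[
d\mm=|Y|\,(|dG|+d\z)+|g|\,d\z .
\]
Since $Y$ is continuous, the product rule gives $dX^\bullet=h^{-1}TMT^{-1}X^\bullet d\z+d\rho$ with $|d\rho|\le C\,d\mm$. On the space $TE^\bullet$ the normal matrix $TMT^{-1}$ has real part $\le-\gamma$, $=0$, $\ge\gamma$, respectively, for some $\gamma>0$. On the orthogonal complement we may replace it by $-\gamma$, $0$, $\gamma$ without changing the equation. Variation of constants then yields, for $\z_1<\z_2$,
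\begin{equation}\label{eq:basic}
\begin{aligned}
|X^s(\z_2)|&\le e^{-\gamma(\z_2-\z_1)/h}|X^s(\z_1)|+C\mm((\z_1,\z_2]),\\
|X^u(\z_1)|&\le e^{-\gamma(\z_2-\z_1)/h}|X^u(\z_2)|+C\mm((\z_1,\z_2]),\\
\big||X^c(\z_2)|-|X^c(\z_1)|\big|&\le C\mm((\z_1,\z_2]).
\end{aligned}
\end{equation}
The same holds with $\z_2-$ and the open interval. The constants are uniform for densities near $\H$.

1.) For small $\tau>0$ the second inequality gives
\[
\limsup_k|X^u_k(\z)|\le C\big(|dG|((\z,\z+\tau])+\tau\big),
\]
which tends to zero with $\tau$. For $X^s_k(\z-)$ use the interval $(\z-\tau,\z)$.

2.) Otherwise there is a wave sequence with $\norm{Y_k}_\infty=1$ for which the right-hand side of \eqref{eq:apriori} tends to zero. Given $\eps>0$, choose $0=\z_0<\dots<\z_r=1$ such that the open intervals $I_l=(\z_{l-1},\z_l)$ satisfy $|dG|(I_l)+|I_l|\le\eps$. Along a subsequence,
\[
Y_k(\z_l)\to w_l,\qquad\sup_{I_l}|Y_k|\to s_l,\qquad\inf_{I_l}|\Pi^cY_k|\to c_l,
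\]
and $\limsup_k\mm_k(I_l)\le\eps s_l$. By part 1, $w_l\in E^{cu}(\z_l-)\cap E^{cs}(\z_l)$ for $0<l<r$. By part 1 and our hypothesis, $w_0\in E^c(0)$ and $w_r\in E^c(1)$. Hence \eqref{eq:trans2} and \eqref{eq:basic} give
\[
|w_{l-1}|+|w_l|\le C(c_l+\eps s_l),\qquad s_l\le C(|w_{l-1}|+|w_l|+\eps s_l),
\]
with $C$ independent of $\eps$. For small $\eps$ we conclude that $s_l\le C'c_l$. Moreover $c_l\lesssim\min(|w_{l-1}|,|w_l|)$ and $\max(|w_{l-1}|,|w_l|)\le s_l$. So if one $s_l$ vanishes, its neighbours vanish too. By hypothesis some $c_l$ is zero. Then all $s_l$ are zero, a contradiction.

3.) Let $(a,b)$ be the trace and put
\[
\hat Y_k(\z)=e^{M(G(0))\z/h_k}\,\Pi^s(0)a+e^{M(G(1))(\z-1)/h_k}\,\Pi^u(1)b .
\]
The first term solves \eqref{eq:ode} up to an error whose $L_1$-norm is at most
\[
C\int_0^{1/h_k}\big(|G_k(h_kt)-G(0)|+h_k\big)e^{-\gamma t}\,dt\longrightarrow0 .
\]
Its $\Pi^c(\z)$-component is bounded by $C|G(\z)-G(0)|e^{-\gamma\z/h_k}$, which tends to zero uniformly. The second term behaves in the same way. So \eqref{eq:apriori} gives $\norm{Y_k-\hat Y_k}_\infty\to0$, and the claim follows.
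\end{proof}

By \eqref{eq:apriori} and a dimension count, equation \eqref{eq:ode} with $g=0$ has exactly one solution with prescribed values of
\begin{equation}\label{eq:data}
\Pi^s(0)Y(0),\qquad\Pi^c(0)Y(0),\qquad\Pi^u(1)Y(1),
\end{equation}
and this solution is uniformly bounded in terms of the data.

\begin{remark}\label{rem:exact}
Every element of $\Omega(\H)$ is the trace of a wave sequence with $g_k=0$ and $G_k-G\in C_c^\infty(0,1)$. First replace $Y_k$ by the exact solution with the same data \eqref{eq:data}. By \eqref{eq:apriori} the difference tends to zero. Then, for fixed $k$, cut off and mollify $G_k-G$. This at most triples its $BV$-norm and changes it arbitrarily little in $L_1$. Hence the solution with the same initial value changes arbitrarily little.
\end{remark}

Next we show that a dissipative feedback does not admit pure boundary layers. This is akin to the Birkhoff regularity of dissipative boundary conditions for scalar operators of even order \cite{Minkin}.

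\begin{lemma}\label{lem:layers}
\begin{enumerate}
\item $Z\cap(E^s(0)\times E^u(1))=\{0\}$.
\item If the trace $(a,b)$ of a wave sequence lies in $Z\setminus\{0\}$, then $\Pi^c(0)a\ne0$ and $\Pi^c(1)b\ne0$.
\item Uniformly for small $h$ and densities near $\H$, every $u\in H^N(0,1;\C^d)$ satisfies
\begin{equation}\label{eq:trace}
\norm{D_h\jet u}_\infty\lesssim\norm{u}_{L_2}+h^{N-1}\norm{i\beta Gu-Lu}_{L_2}+\dist(D_h\Phi u,V_h^\sigma).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1.) Let $q_0$ be the form $q$ with $J_0$ in place of $Q$. By \eqref{eq:scaledq} it is nonnegative on $Z$. Let $y=(a,b)$ lie in the intersection. Let $v$ and $w$ be the exponentially decaying solutions of
\[
P_Nv^{(N)}=i\sigma G(0)v\ \text{ on }[0,\infty),\qquad P_Nw^{(N)}=i\sigma G(1)w\ \text{ on }(-\infty,0]
\]
with $\jet v(0)=a$ and $\jet w(0)=b$. For $s>0$ the functions $v(st)$ and $w(st)$ solve these equations with $\sigma s^N$ in place of $\sigma$. So \eqref{eq:green} gives
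\[
q_0(y,D_sy)=i\sigma(1-s^N)\Big(\int_0^\infty v(t)^*G(0)v(st)\,dt+\int_{-\infty}^0w(t)^*G(1)w(st)\,dt\Big).
\]
In particular $q_0(y)=0$. Since $D_sy\in Z$ by Lemma \ref{lem:Z}, the Cauchy-Schwarz inequality on $Z$ gives $q_0(y,D_sy)=0$ for all $s$. Dividing by $1-s^N$ and letting $s\to1$ we find $v=0$ and $w=0$.

2.) Combine part 1 with part 3 of Lemma \ref{lem:waves}.

3.) Otherwise there is a wave sequence $Y_k=D_{h_k}\jet u_k$ with $\norm{Y_k}_\infty=1$, with trace in $Z$, and with $u_k\to0$ in $L_2$. By the equation, $h_k^N\norm{u_k}_{H^N}$ is bounded. The interpolation inequality $\norm{u^{(l)}}_{L_2}\lesssim\norm{u}_{L_2}^{1-l/N}\norm{u}_{H^N}^{l/N}$ gives $Y_k\to0$ in $L_2$, so $\inf_\z|Y_k(\z)|\to0$. By Lemma \ref{lem:waves} and part 1 the trace is zero. Now \eqref{eq:apriori} contradicts $\norm{Y_k}_\infty=1$.
\end{proof}

\subsection{The Resolvent Estimate}

We first eliminate the controller. Let $(i\beta-\A_\H)(x,\xi)=(f,\eta)$ with $|\beta|$ large, and let $R_c=(i\beta-A_c)^{-1}=O(h^N)$. Then
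\[
\xi=R_c(B_c\Phi u+\eta),\qquad(W+C_cR_cB_c)\Phi u=-C_cR_c\eta .
\]
Since $W$ has full rank, there is $y\in V(i\beta)$ such that $(y,R_cB_cy)$ is within $O(h^N|\eta|)$ of $(\Phi u,\xi)$. Both pairs satisfy the constraint in \eqref{eq:diss}, and on the space of such pairs $\delta^{1/2}$ is a seminorm. Therefore
\begin{equation}\label{eq:elim}
|y-\Phi u|+\big|q(y)^{1/2}-\delta(\Phi u,\xi)^{1/2}\big|\lesssim h^N|\eta|,\qquad|\xi|\lesssim h|D_h\Phi u|+h^N|\eta| ,
\end{equation}
with constants independent of the density.

\begin{proof}[Proof of Proposition \ref{prop:upper}.]
Suppose the assertion is false. As the resolvents are compact, there are $\H_k\to\H$, frequencies $\beta_k=\sigma h_k^{-N}$ with $h_k\downarrow0$, and unit vectors $(x_k,\xi_k)$ with
\[
\norm{(i\beta_k-\A_{\H_k})(x_k,\xi_k)}=o(h_k^{2\nu}).
\]
By \eqref{eq:balance} and \eqref{eq:elim} there are $y_k\in V(i\beta_k)$ with $y_k-\Phi u_k\to0$ and $q(y_k)=o(h_k^{2\nu})$. Let $s_k=\norm{D_{h_k}\jet u_k}_\infty$. The second estimate in \eqref{eq:elim} and the normalisation give $s_k\gtrsim1$. So a subsequence of $Y_k=D_{h_k}\jet u_k/s_k$ is a wave sequence. Its trace equals $\lim D_{h_k}y_k/s_k$ and hence lies in $Z_\nu$. It is nonzero by \eqref{eq:apriori}. This contradicts the definition of $\nu$.
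\end{proof}

\section{Necessary Conditions for Stability}\label{sec:nec}

\subsection{Destabilizing Perturbations}

\begin{proposition}\label{prop:lower}
Let Assumption \ref{ass} hold, let $\H$ be transmissive and let $1\le\nu=\nu(\H)\le\infty$. For every neighbourhood $\mathcal U$ of $\H$ there are densities $\tilde\H_k\in\mathcal U$ with $\tilde G_k-G\in C_c^\infty(0,1)$, and frequencies $|\beta_k|\to\infty$, such that
\[
\norm{R(i\beta_k,\A_{\tilde\H_k})}\gtrsim|\beta_k|^{2\nu/N}\qquad\text{if }\nu<\infty,
\]
and such that $i\beta_k$ is an eigenvalue of $\A_{\tilde\H_k}$ if $\nu=\infty$.
\end{proposition}

A wave sequence meets the weakly damped boundary values only in the limit, with no rate. The following lemma removes this error exactly, provided that the fluxes agree.

\begin{lemma}\label{lem:steer}
Let Assumption \ref{ass} hold. Let $G_0>0$ be a constant matrix, $a\in E^{cs}(G_0)\cup E^{cu}(G_0)$ with $\Pi^c(G_0)a\ne0$, and $b=e^{M(G_0)}a$. Suppose that $h_k\downarrow0$, that $G_k\in\DD$ converges uniformly to $G_0$, and that
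\[
a_k\to a,\qquad b_k\to b,\qquad J_{h_k}[a_k]=J_{h_k}[b_k].
\]
Then for every $\eps>0$ and all large $k$ there is a Hermitian $\Delta_k\in C_c^\infty(0,1;\C^{d\times d})$ with $\norm{\Delta_k}_{C^1}<\eps$ for which the problem
\[
Y'=\big(M(G_k+\Delta_k)+h_kS_{h_k}\big)Y,\qquad Y(0)=a_k,\quad Y(1)=b_k
\]
has a solution.
\end{lemma}

\begin{proof}
A \emph{control} is a Hermitian $\Delta\in C_c^\infty(0,1;\C^{d\times d})$. Put $\Psi(\Delta)=\jet u(1)$, where
\begin{equation}\label{eq:frozen}
P_Nu^{(N)}=i\sigma(G_0+\Delta)u
\end{equation}
and $\jet u(0)=a$. Call $\Delta$ \emph{regular} if every solution $v$ of \eqref{eq:frozen} with $uv^*=vu^*$ on $[0,1]$ is a constant real multiple of $u$.

\emph{Step 1. There are regular controls $\Delta$ with $\Psi(\Delta)=b$ and arbitrarily small $C^1$-norm.}

After a congruence we may assume that $G_0=I$ and that $K$ is diagonal. Let $u$ be the solution for $\Delta=0$. Its components solve scalar equations. One of them, say $\phi$, contains a purely oscillating exponential. After a real rescaling of $t$, the solutions of this scalar equation are spanned by the functions $e_\kappa=e^{i\kappa t}$ with $\kappa^N=1$, and
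\[
\phi=\sum_\kappa c_\kappa e_\kappa,\qquad c_1\ne0.
\]
Let $v$ be a solution with $uv^*=vu^*$, and let $\psi=\sum c'_\kappa e_\kappa$ be its corresponding component. Then $\psi\bar\phi$ is real, by analyticity on all of $\R$. Since $u\bar\psi=v\bar\phi$, the control $\Delta=0$ is regular if this forces $\psi$ to be a constant real multiple of $\phi$. We shall use that a nonzero sum of two complex numbers of modulus one determines the two summands.

\emph{(a) $N$ is odd.} For $\kappa\ne1$ the coefficient of $e^{i(\kappa-1)t}$ in $\psi\bar\phi-\phi\bar\psi$ is $c'_\kappa\bar c_1-c_\kappa\bar c'_1$, because $-1$ is not an $N$-th root of unity. These coefficients vanish. With $r=c_1'/c_1$ this means
\[
\psi=\bar r\phi+(r-\bar r)c_1e^{it}.
\]
As $a\in E^{cs}\cup E^{cu}$, the difference $\phi-c_1e^{it}$ tends to zero at $+\infty$ or at $-\infty$. There the real function $\psi/\phi$ tends to $r$. So $r$ is real and $\psi=r\phi$. Hence $\Delta=0$ is regular.

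\emph{(b) $N$ is even, and no component of $u$ is a constant multiple of a real function.} The scalar equation is real. Write $\phi=\phi_1+i\phi_2$ and $\psi=\psi_1+i\psi_2$ with real solutions; then $\phi_1,\phi_2$ are linearly independent. Consider
\[
\Theta=\psi_1\cdot\phi_2-\psi_2\cdot\phi_1
\]
as a formal quadratic polynomial, that is, in the symmetric square of the solution space. It vanishes as a function of $t$. Therefore $\Theta=\sum\gamma_\kappa\,e_\kappa\cdot e_{-\kappa}$, summed over the pairs $\pm\kappa$, with $\sum\gamma_\kappa=0$.

Suppose $\Theta\ne0$. Its rank is at most four, so exactly two of the $\gamma_\kappa$ are nonzero. Then $\phi_1,\phi_2,\psi_1,\psi_2$ are independent and span the same complex space as the four corresponding exponentials. This space contains $\phi$ and is closed under conjugation, so the exponentials are $e^{\pm it}$ and $e^{\pm t}$. Thus $\Theta$ is a real multiple of $\cos t\cdot\cos t+\sin t\cdot\sin t-e^t\cdot e^{-t}$, which has signature $(3,1)$. But $\psi_1\cdot\phi_2-\psi_2\cdot\phi_1$ has signature $(2,2)$.

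So $\Theta=0$. Unique factorisation of polynomials gives $\psi_1=r\phi_1$ and $\psi_2=r\phi_2$ with $r\in\R$. Again $\Delta=0$ is regular.

\emph{(c) $N$ is even, and some component of $u$ is a constant multiple of a real function.} This component may be zero. Since $d\ge2$, we can number the components such that $e^{-i\vartheta}u_2$ is real for some $\vartheta\in\R$, and $u_1$ has no zero on the closure of an open interval $I_0\subset(0,1)$. Choose $\chi\in C_c^\infty(I_0;\R)$ which is nowhere analytic on some subinterval. For small $\tau>0$ let $\tilde u$ be obtained from $u$ by adding $\tau e^{i\vartheta}\chi$ to the second component. Put
\[
w=\sigma i^{-N}K\tilde u^{(N)}-\tilde u,\qquad
\Delta=\frac{w\tilde u^*+\tilde uw^*}{|\tilde u|^2}-\frac{(\tilde u^*w)\,\tilde u\tilde u^*}{|\tilde u|^4}\ \text{ on }I_0,
\]
and $\Delta=0$ elsewhere. Only the second component of $w$ is nonzero. It is $\tau e^{i\vartheta}$ times a real function in $C_c^\infty(I_0)$, so $\tilde u^*w$ is real. Hence $\Delta$ is a control, $\norm{\Delta}_{C^1}=O(\tau)$ and $\Delta\tilde u=w$. Thus $\tilde u$ solves \eqref{eq:frozen}, and $\Psi(\Delta)=b$.

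Let $v$ solve \eqref{eq:frozen} with $\tilde uv^*=v\tilde u^*$. On $I_0$ we have $v=r\tilde u$ with a smooth real function $r$, and the equation gives $(r\tilde u)^{(N)}=r\tilde u^{(N)}$. By the first component, $ru_1$ solves the same constant coefficient equation as $u_1$. So $r$ is analytic. The second component reads
\[
\sum_{l=1}^N\binom Nl r^{(l)}\tilde u_2^{(N-l)}=0 .
\]
If $r$ were not constant, $\tilde u_2$ would be analytic outside the discrete zero set of $r'$, contrary to the choice of $\chi$. So $r$ is constant, and $v=r\tilde u$ on $[0,1]$ by uniqueness. Hence $\Delta$ is regular.

\emph{Step 2. Linearisation.} Fix $\Delta$ from Step 1 with $\norm{\Delta}_{C^1}<\eps/2$, and let $u$ be the corresponding solution. For every solution $v$ of \eqref{eq:frozen} and every control $\Xi$, formula \eqref{eq:green} gives
\[
(\jet v(1))^*J_0\,\Psi'(\Delta)\Xi=i\sigma\int_0^1v^*\Xi u\,dt .
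\]
The real part vanishes for all $\Xi$ if and only if $uv^*=vu^*$. By regularity this means $\jet v(1)\in\R b$. Every real linear functional on $\C^n$ has the form $\Re(\jet v(1))^*J_0(\cdot)$. Hence the range of $\Psi'(\Delta)$ is the real hyperplane
\[
\mathcal T=\{Y\in\C^n:\Re b^*J_0Y=0\}.
\]
Choose a real space $\mathcal E$ of controls which $\Psi'(\Delta)$ maps bijectively onto $\mathcal T$. Let $\pi$ be the projection onto $\mathcal T$ along $\R J_0b$. Then $\Xi\mapsto\pi\Psi(\Delta+\Xi)$ is a local diffeomorphism at $0\in\mathcal E$.

\emph{Step 3. Conclusion.} Let $\Psi_k(\Delta+\Xi)$ be the value at $1$ of the solution of the equation in the lemma with control $\Delta+\Xi$ and initial value $a_k$. It converges to $\Psi(\Delta+\Xi)$ uniformly on bounded subsets of $\mathcal E$. By the stability of the Brouwer degree there are, for large $k$, controls $\Xi_k\to0$ in $\mathcal E$ such that $\hat b_k=\Psi_k(\Delta+\Xi_k)$ satisfies $\pi\hat b_k=\pi b_k$. Thus $\hat b_k-b_k=t_kJ_0b$ with $t_k\in\R$, and $\hat b_k\to b$. Conservation of the flux gives
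\[
0=J_{h_k}[\hat b_k]-J_{h_k}[b_k]=t_k\big(2|J_0b|^2+o(1)\big).
\]
So $\hat b_k=b_k$ for large $k$, and we take $\Delta_k=\Delta+\Xi_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}.]
We may assume that \eqref{eq:apriori} and \eqref{eq:trace} hold on $\mathcal U$. Choose a nonzero $(a,b)\in\Omega(\H)\cap Z_{\nu-1}$, where $\infty-1=\infty$. Let $(\sigma,\H_k,h_k,Y_k)$ be a wave sequence with this trace as in Remark \ref{rem:exact}, and put $\beta_k=\sigma h_k^{-N}$. By Lemma \ref{lem:layers}, $\Pi^c(0)a\ne0$ and $\Pi^c(1)b\ne0$.

\emph{Target values.} Write $(a,b)=F(0)w$ and define $y_k\in V(i\beta_k)$ by $D_{h_k}y_k=(a_k,b_k)=F(h_k)w$. By \eqref{eq:orders} and \eqref{eq:scaledq},
\[
q(y_k)\lesssim h_k^{2\nu},\qquad J_{h_k}[a_k]-J_{h_k}[b_k]=O(h_k^{N-1+2\nu}).
\]
Moving $b_k$ in the direction $J_0b$ we find $b_k'=b_k+O(h_k^{N-1+2\nu})$ with $J_{h_k}[b'_k]=J_{h_k}[a_k]$. For $\nu=\infty$ we have $b_k'=b_k$.

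\emph{Adjustment of the flux.} Since $J_0$ is nondegenerate on $E^c(0)$, there is $c\in E^c(0)$ with $\Re c^*J_0a\ne0$. Solve the homogeneous equation with the data \eqref{eq:data} given by the components of $c$ at $0$, and zero at $1$. By Lemma \ref{lem:waves} this gives uniformly bounded solutions $X_k$ with $X_k(0)\to c$. The real polynomials $t\mapsto J_{h_k}[Y_k(0)+tX_k(0)]-J_{h_k}[a_k]$ converge to a polynomial with a simple zero at $t=0$. So they have zeros $t_k\to0$. Replacing $Y_k$ by $Y_k+t_kX_k$, we may assume that $Y_k$ has flux $J_{h_k}[a_k]$.

\emph{Steering.} We rescale $[0,h_k]$ and $[1-h_k,1]$ to unit length. On these intervals $G_k$ converges uniformly to $G(0)$ and $G(1)$, respectively. Hence
\[
Y_k(h_k)\to e^{M(G(0))}a,\qquad Y_k(1-h_k)\to e^{-M(G(1))}b .
\]
Lemma \ref{lem:steer} provides controls which steer $a_k$ to $Y_k(h_k)$, and $Y_k(1-h_k)$ to $b'_k$. Scale them back and add them to $G_k$ to obtain $\tilde G_k$. Rescaling does not change the $BV$-norm, so $\tilde\H_k\in\mathcal U$ if $\eps$ is small and $k$ is large. Gluing the three pieces we obtain $u_k$ with
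\[
Lu_k=i\beta_k\tilde G_ku_k,\qquad D_{h_k}\Phi u_k=(a_k,b_k').
\]
By \eqref{eq:apriori} and \eqref{eq:trace}, $\norm{u_k}_{L_2}\simeq1$. If $\nu=\infty$, then $\Phi u_k=y_k\in V(i\beta_k)$, and $(\tilde G_ku_k,(i\beta_k-A_c)^{-1}B_cy_k)$ is the required eigenvector.

\emph{The lower bound.} Let $\nu<\infty$. We may assume that $\Gamma_k=\norm{R(i\beta_k,\A_{\tilde\H_k})}$ is finite. We test the resolvent with $u_k$, in the way eigenvectors of an undamped system are used in \cite{CPSST}. Let $(\tilde G_kv_k,\xi_k)=R(i\beta_k,\A_{\tilde\H_k})(\tilde G_ku_k,0)$. Then $\Phi v_k\in V(i\beta_k)$. By \eqref{eq:balance} and \eqref{eq:trace},
\[
q(\Phi v_k)\lesssim\Gamma_k,\qquad|D_{h_k}\Phi v_k|\lesssim\Gamma_k+1 .
\]
Formula \eqref{eq:green} gives
\[
\int_0^1u_k^*\tilde G_ku_k\,d\z=\int_0^1u_k^*(i\beta_k\tilde G_kv_k-Lv_k)\,d\z=q(y_k,\Phi v_k)+q(\Phi u_k-y_k,\Phi v_k).
\]
We estimate the first term by the Cauchy-Schwarz inequality on $V(i\beta_k)$ and the second by \eqref{eq:scaledq}. The result is
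\[
1\lesssim(h_k^{2\nu}\Gamma_k)^{1/2}+h_k^{2\nu}(\Gamma_k+1),
\]
so that $\Gamma_k\gtrsim h_k^{-2\nu}$.
\end{proof}

\subsection{Proof of the Characterisation}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
Assume statement 1. Proposition \ref{prop:upper} gives \eqref{eq:res} for $|\beta|\ge\beta_0$. In the variables $(u,\xi)$ the domain does not depend on the density, and
\begin{equation}\label{eq:pert}
(i\beta-\A_{\tilde\H})(\tilde Gu,\xi)=(i\beta-\A_\H)(Gu,\xi)+(i\beta(\tilde G-G)u,0).
\end{equation}
The resolvent of $\A_\H$ is bounded on $i[-\beta_0,\beta_0]$, so the same holds uniformly for $\tilde\H$ near $\H$. This proves $1\Rightarrow2$, and $2\Rightarrow3$ is trivial. Under Assumption \ref{ass}, Proposition \ref{prop:lower} gives $2\Rightarrow1$.

On the transmissive densities $\nu$ is upper semicontinuous. Indeed, let $\H_l\to\H$, and let unit vectors in $\Omega(\H_l)\cap Z_j$ converge to $y$. A diagonal choice from their wave sequences is uniformly bounded by \eqref{eq:apriori}, and shows that $y\in\Omega(\H)\cap Z_j$. Moreover $\nu$ takes only finitely many values, since there are only finitely many spaces $Z_j$. In any nonempty open set of transmissive densities, the points where $\nu$ is minimal therefore form an open set. With Lemma \ref{lem:trans} we see that the set $\mathcal O$ of transmissive densities near which $\nu$ is constant is open and dense in $\DD$.

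For $l\in\N$ let $\mathcal O_l$ consist of those $\H\in\mathcal O$ for which $\nu(\H)=0$ or
\[
\norm{R(i\beta,\A_\H)}>|\beta|^{\min(2\nu(\H)/N,\,l)-1/l}\qquad\text{for some }|\beta|>l .
\]
This set is open by \eqref{eq:pert} and dense by Proposition \ref{prop:lower}. On $\bigcap_l\mathcal O_l$ we have $3\Rightarrow1$ for every $\alpha$. Since the perturbations in Proposition \ref{prop:lower} are smooth, all these arguments apply within $\DD\cap W_1^1$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:static}.]
By Lemma \ref{lem:Z}, $\nu(\H)\in\{0,\infty\}$, and the second condition in statement 3 means $\nu(\H)=0$. So $3\Rightarrow2$ follows from Theorem \ref{thm:main}, and $2\Rightarrow1$ is trivial. If statement 1 holds, Proposition \ref{prop:lower} rules out $\nu(\H)=\infty$, which gives statement 3.
\end{proof}

\subsection{A Lower Bound for Every Density}

The order of the damping limits the decay without any perturbation. The next result holds for all $N$ and $d$.

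\begin{proposition}\label{prop:every}
Let $P_0^*=-P_0$ and let $\H$ be transmissive. If $1\le\mu<\infty$, then
\[
\limsup_{|\beta|\to\infty}|\beta|^{-2\mu/N}\norm{R(i\beta,\A_\H)}>0 .
\]
If $\mu=\infty$, then $\A_\H$ has infinitely many eigenvalues on $i\R$.
\end{proposition}

\begin{proof}
Write $R(\lambda)=R(\lambda,\A_\H)$ and $\Gamma(\beta)=\norm{R(i\beta)}$. We may suppose that $\Gamma$ is finite, hence continuous, for large $|\beta|$. Choose $\sigma$, a real $\kappa$ and $v\ne0$ with $\kappa^NKv=\sigma G(0)v$. For $0\ne\chi\in C_c^\infty(0,1)$, the functions $u=\chi(\z/\sqrt h)e^{i\kappa\z/h}v$ have $\Phi u=0$ and $\norm{i\beta Gu-Lu}_{L_2}=o(|\beta|)\norm{u}_{L_2}$. So $|\beta|\Gamma(\beta)\to\infty$ as $\sigma\beta\to\infty$.

We use a standard doubling argument (cf.\ \cite{PQS}). Start with a large $\sigma\beta$. As long as there is a $\beta'$ with $|\beta'-\beta|\le21/\Gamma(\beta)$ and $\Gamma(\beta')>2\Gamma(\beta)$, replace $\beta$ by $\beta'$. In terms of the initial value, the total displacement is at most $42/\Gamma(\beta)=o(|\beta|)$. So the process stops. We obtain arbitrarily large $\sigma\beta$ such that, with $\Gamma=\Gamma(\beta)$,
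\[
\Gamma(\beta')\le2\Gamma\qquad\text{for }|\beta'-\beta|\le21/\Gamma .
\]
On the closed right half-disc with centre $i\beta$ and radius $21/\Gamma$ we then have $\norm{R(\lambda)}\le4\Gamma$. For $\Re\lambda\le1/(4\Gamma)$ this follows from the Neumann series, and otherwise from $\norm{R(\lambda)}\le1/\Re\lambda$.

By compactness of the resolvent there is a unit vector $z$ with $\norm{(i\beta-\A_\H)z}=1/\Gamma$. We have
\[
(\lambda-i\beta)R(\lambda)z=z-R(\lambda)(i\beta-\A_\H)z .
\]
Hence the harmonic function $\Re\sp{z}{R(\lambda)z}$ is at most $5\Gamma/21$ on the semicircle, and at least $\Gamma/4$ at $\lambda=i\beta+2/\Gamma$. By the maximum principle it is at least $\Gamma/4$ at some point $i\beta'$ of the diameter.

Put $(x,\xi)=R(i\beta')z$ and $h=|\beta'|^{-1/N}$, and take $y$ as in \eqref{eq:elim}. By \eqref{eq:trace}, $|D_hy|\lesssim\Gamma+h^{N-1}$. Equality in \eqref{eq:balance}, together with \eqref{eq:elim}, \eqref{eq:mu} and $\mu\ge1$, gives
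\[
\Gamma/2\le\delta(\Phi u,\xi)\lesssim q(y)+h^{2N}\lesssim h^{2\mu}\Gamma^2+h^{2N}.
\]
Since $h^{-N}\Gamma\to\infty$, the last term can be absorbed. We get $\Gamma\gtrsim h^{-2\mu}$ if $\mu<\infty$, and a contradiction if $\mu=\infty$.
\end{proof}

\section{Computation of the Index}\label{sec:index}

Often the values of the density at the two ends suffice. The following test is immediate from Lemmas \ref{lem:waves} and \ref{lem:layers}.

\begin{corollary}\label{cor:test}
Let $\H$ be transmissive and $j\ge0$. Suppose that for both signs $\sigma$ every $(a,b)\in Z_j\cap(E^{cs}(0)\times E^{cu}(1))$ satisfies $\Pi^c(0)a=0$ or $\Pi^c(1)b=0$. Then $\nu(\H)\le j$.
\end{corollary}

\begin{example}[Korteweg-de Vries Equation]
Let $d=1$, $Lu=-u'''-u'$ and $u(0)=u(1)=u'(1)=0$. Then $q=|u'(0)|^2$, so every $(a,b)\in Z_0$ has $a=(0,0,a_2)$. The space $E^{cs}(0)$ is spanned by two Vandermonde vectors and contains no nonzero vector of this form. Hence $\nu=0$. For every $\H\in\DD$, asymptotic stability thus implies robust exponential stability.
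\end{example}

\begin{remark}
The test also gives $\nu=0$ for the operator $Ax=ix''$ with $x'(0)=-ikx(0)$ and $x'(1)=cx(1)$, where $k>0$ and $c\in\R$. Example 2.18 of \cite{AJ} asserts that this asymptotically stable system is not exponentially stable, on the grounds that $\norm{R(i\beta,A)}\to\infty$ as $\beta\to+\infty$. That computation cannot be correct, since
\[
\Im\sp{x}{(i\beta-A)x}=\beta\norm{x}^2+\norm{x'}^2-c|x(1)|^2\ge(\beta-C)\norm{x}^2 .
\]
\end{remark}

We now determine $\Omega(\H)$ when $\H\in\DD\cap W_1^1$ and the eigenvalues $\lambda_1(\z),\ldots,\lambda_d(\z)$ of $K^{-1}G(\z)$ are simple for every $\z$. They are real and nonzero. By parallel transport we choose eigenvectors $v_j\in W_1^1$ with
\[
Gv_j=\lambda_jKv_j,\qquad v_j^*Kv_j=\sgn\lambda_j,\qquad v_j^*Kv_j'=0 .
\]
Given $\sigma$, a \emph{mode} is a pair $p=(j,\kappa)$, where $\kappa$ is a continuous real function with $\kappa^N=\sigma\lambda_j$. Put
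\[
e_p=\frac{(v_j,i\kappa v_j,\ldots,(i\kappa)^{N-1}v_j)}{(N|\kappa|^{N-1})^{1/2}},\qquad
\gamma_j=\exp\Big(-\int_0^1\frac{v_j^*P_{N-1}v_j}{N\,v_j^*P_Nv_j}\,d\z\Big).
\]
The vectors $e_p(\z)$ form a $J_0$-orthogonal basis of $E^c(\z)$, with $\epsilon_p:=J_0[e_p]=\pm1$. We write $\Pi^c(0)a=\sum a_pe_p(0)$ and $\Pi^c(1)b=\sum b_pe_p(1)$.

\begin{proposition}\label{prop:omega}
In this situation $(a,b)\in\Omega(\H)$ if and only if there are a sign $\sigma$ and $\theta\in\R^d$ such that $a\in E^{cs}(0)$, $b\in E^{cu}(1)$ and
\begin{equation}\label{eq:torus}
b_p=\gamma_j\,e^{i\theta_j\sgn\kappa}\,a_p\qquad\text{for all modes }p=(j,\kappa).
\end{equation}
\end{proposition}

\begin{proof}
The argument is that of the adiabatic theorem \cite{Kato50}. Consider a wave sequence with trace $(a,b)$. Let $i\kappa_{k,p}$ be the eigenvalue of $M(G_k)$ near $i\kappa$; the function $\kappa_{k,p}$ is real. Let $e_{k,p}$ be the image of $e_p$ under the corresponding spectral projection. Then $\kappa_{k,p}\to\kappa$ and $e_{k,p}\to e_p$ in $BV$.

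Put $\alpha_{k,p}=\epsilon_pe_{k,p}^*J_0Y_k$. By Lemma \ref{lem:waves}, $Y_k-\sum_p\alpha_{k,p}e_p\to0$ boundedly and pointwise on $(0,1)$. Using $J_0M=-M^*J_0$ we obtain
\[
d\alpha_{k,p}=\Big(\frac{i\kappa_{k,p}}{h_k}\alpha_{k,p}+\sum_{\tilde p}c_{p\tilde p}\,\alpha_{k,\tilde p}\Big)d\z+d\rho_{k,p},
\]
where $c_{p\tilde p}=\epsilon_p\big((e_p')^*J_0+e_p^*J_0S_0\big)e_{\tilde p}\in L_1$ and the measures $d\rho_{k,p}$ tend to zero in total variation. The number $(e_p')^*J_0e_p$ is real because $v_j^*Kv_j'=0$, and purely imaginary because $J_0[e_p]$ is constant. So it vanishes, and the definition of $S_0$ gives $c_{pp}=-v_j^*P_{N-1}v_j/(Nv_j^*P_Nv_j)$.

Let $\varphi_{k,p}(\z)=h_k^{-1}\int_0^\z\kappa_{k,p}$. The functions $e^{-i\varphi_{k,p}}\alpha_{k,p}$ are bounded in $BV$. By Helly's theorem a subsequence converges pointwise to some $\alpha_p$. For $\tilde p\ne p$ the functions $\kappa_{k,\tilde p}-\kappa_{k,p}$ are bounded in $BV$ and bounded away from zero. An integration by parts shows that $e^{i(\varphi_{k,\tilde p}-\varphi_{k,p})}\to0$ weakly$^*$ in $L_\infty$. Passing to the limit in the integrated equation we get $\alpha_p'=c_{pp}\alpha_p$, so $\alpha_p(1)=\gamma_ja_p$. Two modes with the same $j$ have opposite phases. Taking a subsequence along which all $e^{i\varphi_{k,p}(1)}$ converge, we arrive at \eqref{eq:torus}.

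Conversely, let $(a,b)$, $\sigma$ and $\theta$ be as stated, and let $h_k\downarrow0$. Choose bounded real numbers $t_{k,j}$ with $(h_k^{-1}+t_{k,j})\int_0^1|\lambda_j|^{1/N}d\z\equiv\theta_j$ modulo $2\pi$. Then
\[
G_k=\sum_j(1+t_{k,j}h_k)^N|\lambda_j|\,Kv_jv_j^*K
\]
tends to $G$ in $\DD$ and has the phases $\varphi_{k,p}(1)\equiv\theta_j\sgn\kappa$. Take the exact solutions whose data \eqref{eq:data} are the components of $a$ and $b$. A subsequence is a wave sequence. By Lemma \ref{lem:waves} and the first part its trace is $(a,b)$.
\end{proof}

So $\nu(\H)$ is found by intersecting the spaces $Z_j$ with two explicit families of $n$-dimensional subspaces, parametrised by a torus. For constant diagonal first order systems with $P_0=0$ and static feedback, the condition $\nu=0$ is the dissipative case of Silkowski's criterion.

\section{Example: Boundary Feedback for the Euler-Bernoulli Beam}\label{sec:beam}

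Consider the equation $\rho\,\omega_{tt}+(EI\,\omega_{\z\z})_{\z\z}=0$, where $\rho$ and $EI$ are uniformly positive and of bounded variation. With $u=(\omega_t,EI\omega_{\z\z})$ it has the form \eqref{eq:pde} for $N=d=2$ and
\[
P_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad P_1=P_0=0,\qquad G=\diag(\rho,1/EI).
\]
We call a feedback \emph{real} if $W,A_c,B_c,C_c$ are real. We call it \emph{separated} if for large $|\lambda|$ the space $V(\lambda)$ is a product of two subspaces of $\C^4$, as is the case when each end has its own boundary conditions and controller. For such feedback the decay exponent does not depend on the coefficients at all.

\begin{theorem}\label{thm:beam}
Let the feedback be dissipative, real and separated, and let the closed-loop system be asymptotically stable. Then the order $\mu$ in \eqref{eq:mu} belongs to $\N_0$.
\begin{enumerate}
\item If $\mu=0$, the system is exponentially stable, uniformly for all nearby densities. This is always the case for static feedback.
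\item If $\mu\ge1$, the system is not exponentially stable. Its semigroup satisfies $\norm{S(t)R(1,\A_\H)}=O(t^{-1/\mu})$, and the exponent $1/\mu$ cannot be increased.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\kappa=(\rho/EI)^{1/4}$ and $c=(\rho EI)^{1/2}$. The solutions of the frozen equation $P_2u''=i\sigma Gu$ are spanned by $(1,i\sigma c)e^{\pm i\kappa t}$ and $(1,-i\sigma c)e^{\pm\kappa t}$. With $\ell(v)=v_2-i\sigma cv_1$ we therefore have
\begin{equation}\label{eq:beamE}
E^{cs}=\{(v,w):\ell(w+\kappa v)=0\},\qquad E^{cu}=\{(v,w):\ell(w-\kappa v)=0\}.
\end{equation}
At a jump, mark the one-sided values by $\pm$. The space $E^u(\z-)$ is spanned by $(v,\kappa_-v)$ with $v=(1,-i\sigma c_-)$, and
\[
\ell_+(\kappa_-v+\kappa_+v)=-i\sigma(c_-+c_+)(\kappa_-+\kappa_+)\ne0 .
\]
The other half of \eqref{eq:trans} is symmetric. So $\H$ is transmissive.

By \eqref{eq:scaledq} we have $2\mu\ge-1$, hence $\mu\ge0$. By Proposition \ref{prop:every}, $\mu<\infty$. For static feedback $Z_0=Z_\infty$, which forces $\mu=0$.

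We claim that $\nu(\H)\le\mu$. As $Z_\mu\ne Z$, we have $\dim Z_\mu\le3$. Since the feedback is separated, $q$ is on $V(i\beta)$ the sum of two nonnegative forms, one for each end. So $Z_\mu$ is a product of two spaces, and one factor has dimension at most one. By symmetry let it be the factor at $\z=0$. Since the feedback is real, $\overline{V(i\beta)}=V(-i\beta)$. By part 2 of Lemma \ref{lem:Z} the factor is then invariant under conjugation and under all $D_s$. Hence it is spanned by $(v,0)$ or by $(0,v)$ for some $v\in\R^2$. But $\ell$ vanishes at no nonzero real vector. By \eqref{eq:beamE} the factor meets $E^{cs}(0)$ only in zero, and Corollary \ref{cor:test} proves the claim.

Theorem \ref{thm:main} now gives the resolvent bound with $\alpha=\mu$. For $\mu\ge1$, Proposition \ref{prop:every} shows that no smaller exponent is possible. It remains to apply Theorem \ref{thm:abstract}.
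\end{proof}

\begin{example}[Clamped End and Tip Body]
Let $u_1(t,0)=u_1'(t,0)=0$ and
\[
u_2'(t,1)=(m_1\partial_t+\alpha_1)u_1(t,1),\qquad u_2(t,1)=-(m_2\partial_t+\alpha_2)u_1'(t,1).
\]
Here $m_1,m_2\ge0$ are the mass and the rotary inertia of a tip body, and $\alpha_1,\alpha_2\ge0$ are not both zero. The controller state consists of $\sqrt{m_1}\,u_1(1)$ and $\sqrt{m_2}\,u_1'(1)$, where a component with $m_l=0$ is omitted. On $V(i\beta)$ we have $q=2\alpha_1|u_1(1)|^2+2\alpha_2|u_1'(1)|^2$, and the right end contributes
\[
\big(1+h^2|im_1\beta+\alpha_1|^2\big)|u_1(1)|^2+\big(h^2+|im_2\beta+\alpha_2|^2\big)|u_1'(1)|^2
\]
to $|D_hy|^2$. By \eqref{eq:mu}, $\mu$ is the smallest of the following numbers among the dampers which are present:
\[
\begin{array}{l|cc}
&m_l=0&m_l>0\\\hline
\text{force damper }(l=1,\ \alpha_1>0)&0&1\\
\text{moment damper }(l=2,\ \alpha_2>0)&0&2
\end{array}
\]

Suppose first that $m_1=m_2=0$. Then the system is asymptotically stable, by a classical positivity argument. An eigenfunction for $i\beta$, $\beta\in\R$, has $q=0$. So $u_2(1)=u_2'(1)=0$, and at most one of $u_1(1)$, $u_1'(1)$ is nonzero. If $\beta=0$, both components are affine and hence vanish. If $\beta\ne0$, then $w=u_1$ solves $(EIw'')''=\beta^2\rho w$. After multiplication by a constant, the vector $(w,-w',EIw'',-(EIw'')')$ is nonnegative at $\z=1$. As a function of $1-\z$ it solves a linear system with nonnegative coefficients. So $w(0)>0$ unless $w=0$, and the clamping gives $u=0$.

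Thus either damper stabilizes the beam exponentially, for all $\rho$ and $EI$ of bounded variation. This includes the moment feedback of \cite{CKMWW}, which is left aside in \cite{AJ}. It also includes chains of rigidly joined beams, without the monotonicity conditions at the joints that are imposed in \cite{CDKP} and \cite{Augner20}. For a spectral approach to such chains see \cite{MR}.

Now let $m_1,m_2>0$, as in \cite{LM}. Whenever the system is asymptotically stable, its exact polynomial rate is $t^{-1}$ if $\alpha_1>0$, and $t^{-1/2}$ if $\alpha_1=0$. Polynomial decay for this model is proved in \cite{FP}, and sharp resolvent growth is studied in \cite{Zhou}. Here both rates are special cases of Theorem \ref{thm:beam}, and they hold for discontinuous coefficients.
\end{example}

\end{document}
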